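\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Grp}{\mathbb{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\CLKA}{C_{\textnormal{loc}}^{k,\alpha}}
\newcommand{\CKA}{C^{k,\alpha}}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}

\title[A short proof for global Koopman eigenfunctions]{A short proof of the existence and uniqueness of global Koopman eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

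\begin{document}

\begin{abstract}
Kvalheim and Revzen proved that, under nonresonance and spectral spread conditions, each linear factor of the linearization at an attracting hyperbolic fixed point or periodic orbit is the derivative of exactly one $\CLKA$ linearizing semiconjugacy on the basin of attraction.
We give a short proof of both of their main theorems in full generality.
The Cayley--Hamilton theorem takes the place of the homological equations, and an induction using only the first-order chain rule takes the place of the estimates based on Fa\`a di Bruno's formula.
The proof expresses the semiconjugacy at a fixed point as an explicit limit which requires no Taylor coefficients beyond the first.
It also shows that uniqueness for periodic orbits holds for $C^1$ flows, a point which Kvalheim and Revzen left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

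This paper gives a short proof of the theorems of Kvalheim and Revzen \cite{KR} on Koopman eigenfunctions and, more generally, linearizing semiconjugacies.
These theorems extend Sternberg's linearization theorem for contractions \cite{St} to partial linearizations, to H\"older classes, and to the whole basin of attraction, and they add a uniqueness statement.
They provide the foundation for the principal eigenfunctions and isostable coordinates used in applications; see \cite{MMM} for these notions and \cite{KMS,Xu} for recent work.

The proof in \cite{KR} follows Sternberg's plan.
One first solves the homological equations degree by degree to get an approximate solution.
One then expands the top derivative of a composition by Fa\`a di Bruno's formula, to show that a composition operator contracts a space of flat functions on a sufficiently small ball.
Similar techniques underlie the parameterization method \cite{CFL}.
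The most concise version we know is that of Berger and Reinke \cite[\S3]{BR}.
It uses the same two tools, and it treats conjugacies (also for skew products) with integer smoothness and diagonal linear part.
The proof given here uses neither tool.

\subsection{Nontechnical overview of results}

An eigenfunction with eigenvalue $\mu$ of a map $F$ is a function $\psi$ with $\psi\circ F=\mu\psi$.
Following Koenigs \cite{Ko}, one tries to obtain $\psi$ as the limit of $\mu^{-j}g\circ F^j$ for some observable $g$.
This raises two questions.
\begin{description}
\item[Why should the limit exist?]
In general it does not, because $g$ contains components which decay more slowly than $\mu^j$.
However, their rates are known in advance: they are products of eigenvalues of the linearization.
So one fixed linear combination of $g,\,g\circ F,\,g\circ F^2,\dots$ cancels all of them, and we never need to find the components themselves.
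\item[Why should the limit be smooth?]
We show that composing with $F^j$ is no worse, in any H\"older norm, than composing with the dilation $x\mapsto\theta^jx$, where $\theta$ slightly exceeds the contraction rate of $F$.
The effect of a dilation on derivatives is immediate.
\end{description}

\subsection{Technical overview of results and organization of the paper}

Let $F$ be a contraction with fixed point $0$ and linear part $L$, let $Uf\coloneqq f\circ F$ be its Koopman operator, and let $\chi_d$ be the characteristic polynomial of $H\mapsto H\circ L$ on homogeneous polynomials of degree $d$.
The proof rests on two facts.
\begin{enumerate}
\item The operator $\chi_d(U)$ removes the leading term of any function vanishing to order $d$ (Lemma~\ref{lem:CH}).
This gives both the uniqueness of Taylor polynomials and a formula for an approximate solution.
It replaces the tensor calculations of \cite[Lem.~1,~2,~4]{KR}.
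\item The inequality $\norm{f\circ F^j}\le C\norm{f(\theta^j\,\cdot\,)}$ holds in $\CKA$ (Lemma~\ref{lem:dilation}).
This reduces the convergence statement to a geometric series.
It replaces the contraction estimate of \cite[Lem.~5]{KR}, and the ball on which we work is chosen once, from the first derivative alone.
\end{enumerate}
We also do without the Brown--Stallings theorem, smooth Lyapunov functions, Sternberg's averaging argument for flows, and the stable manifold theorem, all of which are used in \cite{KR}.

Several ingredients are old.
Correcting an approximate solution by iteration is the method of \cite{Ko,St}, and extending a local solution along orbits is as in \cite{LM,EKR}.
The triangular form of composition on polynomials is classical; see \cite{CM} for its use in Schr\"oder's equation.
Cancelling error terms of known rates by combining successive terms of a sequence is Richardson extrapolation \cite{RG}, and the idea of removing slow components from an observable appears in \cite[Rem.~5]{MMM} and \cite{MM}.
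Bounds for higher derivatives of iterates are also standard, and are usually derived from Fa\`a di Bruno's formula, as in \cite[App.~B]{CLPY}.
What we have not seen elsewhere is the use of $\chi_d(U)$ to bypass the homological equations, and the induction which proves Lemma~\ref{lem:dilation}.

The results are stated in \S\ref{sec:main} and illustrated in \S\ref{sec:app}.
The proofs are in \S\ref{sec:proofs}, which does not depend on \S\ref{sec:app}.

\subsection{Notation and terminology}\label{sec:notation}

\subsubsection{Dynamical systems}
Throughout, $Q$ is a smooth manifold of positive dimension and $\Grp$ is $\Z$ or $\R$.
A dynamical system is an action $\Phi\colon Q\times\Grp\to Q$, with time-$t$ map $\Phi^t$.
We write $\D_xf$ for the derivative of $f$ at $x$ and $\D f$ for the function $x\mapsto\D_xf$.
Spectral radii are denoted by $\rho$, and norms of vectors and operator norms by $|\cdot|$.
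Estimates of the form $o(|x|^d)$ refer to $x\to0$.

\subsubsection{H\"older spaces}
Fix $0\le\alpha\le1$.
A map is $\CLKA$ if it is $C^k$ and its $k$-th derivatives are locally $\alpha$-H\"older in charts; for $k=\infty$ this means $C^\infty$.
Let $N\subset\R^n$ be a closed ball centered at $0$.
For functions on $N$ with values in a finite-dimensional normed space, we norm $C^{\ell,\alpha}(N)$ recursively by
\begin{equation}\label{eq:norm}
\norm{f}_0\coloneqq|f(0)|+[f]_\alpha,\qquad \norm{f}_{\ell+1}\coloneqq|f(0)|+\norm{\D f}_\ell,
\end{equation}
where $[f]_\alpha\coloneqq\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$.
By the mean value inequality these norms are equivalent to the usual ones, so $C^{\ell,\alpha}(N)$ is a Banach space.
Convergence in $\CLKA(Q)$ means $\CKA$-uniform convergence on compact sets or, equivalently, convergence in $\CKA(K)$ for some closed coordinate ball $K$ around each point.
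For $k=\infty$ it means $C^{k'}$-uniform convergence on compact sets for every finite $k'$.

We use three standard facts of calculus, in which $k\ge1$; see \cite{LO} and \cite[App.~A]{El}.
\begin{enumerate}
\item[(H1)] Products of matrix-valued functions satisfy $\norm{fg}_\ell\le C\norm{f}_\ell\norm{g}_\ell$.
\item[(H2)] If $G\colon K\to N$ is a $\CKA$ map of closed balls, then $\norm{f\circ G}_k\le C\norm{f}_k$, where $C$ can be taken uniform over bounded sets of maps $G$.
\item[(H3)] If a real $\CLKA$ function $G(x,t)$ has $\partial_tG\ne0$ at one of its zeros, then the nearby zeros form the graph of a $\CLKA$ function $t(x)$.
\end{enumerate}
Only (H1) enters the main estimate, and (H3) is needed only for periodic orbits.

\section{Main results}\label{sec:main}

We first recall the two hypotheses of \cite{KR}.
Let $X$ and $L$ be invertible linear maps of $\C^m$ and $\R^n$, respectively, with spectral radii less than $1$.
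List the complex eigenvalues of $L$ with multiplicity as $\lambda_1,\dots,\lambda_n$.
For a multi-index $a\in\N^n$ put $\lambda^a\coloneqq\lambda_1^{a_1}\cdots\lambda_n^{a_n}$ and $|a|\coloneqq a_1+\dots+a_n$, and define
\begin{equation}\label{eq:chi}
\chi_d(z)\coloneqq\prod_{|a|=d}(z-\lambda^a).
\end{equation}

\begin{Def}[Nonresonance]
The pair $(X,L)$ is \emph{$k$-nonresonant} if no $\lambda^a$ with $2\le|a|<k+1$ is an eigenvalue of $X$.
Equivalently, $\chi_d(X)$ is invertible for all integers $2\le d<k+1$.
\end{Def}

\begin{Def}[Spectral spread]
The \emph{spectral spread} $\nu(X,L)$ is the largest ratio $\ln|\mu|/\ln|\lambda|$ formed from an eigenvalue $\mu$ of $X$ and an eigenvalue $\lambda$ of $L$.
For real $r$, the inequality $\nu(X,L)<r$ is equivalent to $\rho(X^{-1})\rho(L)^r<1$.
\end{Def}

Fix $k\in\N_{\ge1}\cup\{\infty\}$ and $0\le\alpha\le1$.
We call a $\CLKA$ function \emph{flat} at a point if its derivatives of all integer orders $0\le i<k+\alpha$ vanish there.
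The following is \cite[Thm~1]{KR}.

\begin{Th}[Point attractors]\label{th:point}
Suppose that $Q$ is the basin of an attracting hyperbolic fixed point $x_0$ of a $C^1$ dynamical system $\Phi\colon Q\times\Grp\to Q$.
Take $A\in\C^{m\times m}$ and a linear map $B\colon\T_{x_0}Q\to\C^m$ with
\begin{equation}\label{eq:linear}
B\,\D_{x_0}\Phi^t=e^{tA}B\qquad(t\in\Grp).
\end{equation}
Put $X\coloneqq e^A$ and $L\coloneqq\D_{x_0}\Phi^1$.
Assume that $\rho(X)<1$, that $(X,L)$ is $k$-nonresonant, and that $\nu(X,L)<k+\alpha$.

\emph{\textbf{Uniqueness.}}
At most one $\psi\in\CLKA(Q,\C^m)$ solves
\begin{equation}\label{eq:problem}
\psi\circ\Phi^1=X\psi,\qquad\D_{x_0}\psi=B.
\end{equation}
When $X$ and $B$ are real, a solution takes values in $\R^m$.

\emph{\textbf{Existence.}}
When $\Phi\in\CLKA$, there is a solution $\psi$, and $\psi\circ\Phi^t=e^{tA}\psi$ for every $t\in\Grp$.
Moreover,
\begin{equation}\label{eq:limit}
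e^{-tA}P\circ\Phi^t\longrightarrow\psi\quad\text{in }\CLKA(Q,\C^m)\quad\text{as }t\to\infty
\end{equation}
for every \emph{approximate factor} $P$, meaning every $P\in\CLKA(Q,\C^m)$ such that $\D_{x_0}P=B$ and $P\circ\Phi^1-XP$ is flat at $x_0$.
\end{Th}

The proof produces an approximate factor explicitly, and so yields the following formula.

\begin{Prop}[A formula for the linearizing factor]\label{prop:formula}
In Theorem~\ref{th:point}, let $k<\infty$ and $\Phi\in\CLKA$.
Write $p\coloneqq\chi_2\chi_3\cdots\chi_k=\sum_ic_iz^i$, with $p=1$ if $k=1$.
For every $g\in\CLKA(Q,\C^m)$ with $g(x_0)=0$ and $\D_{x_0}g=B$,
\begin{equation}\label{eq:formula}
\psi=p(X)^{-1}\lim_{t\to\infty}e^{-tA}\sum_ic_i\,g\circ\Phi^{t+i}\qquad\text{in }\CLKA(Q,\C^m).
\end{equation}
\end{Prop}

The last result is \cite[Thm~2]{KR} with a weaker hypothesis for uniqueness.

\begin{Th}[Limit cycle attractors]\label{th:cycle}
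Suppose that $Q$, of dimension at least $2$, is the basin of an attracting hyperbolic periodic orbit $\Gamma$ of a $C^1$ flow $\Phi$, with minimal period $\tau$.
Choose $x_0\in\Gamma$, write $E^s$ for the $\D_{x_0}\Phi^\tau$-invariant complement of $\T_{x_0}\Gamma$, and take $A\in\C^{m\times m}$.
Put $X\coloneqq e^{\tau A}$ and $L\coloneqq\D_{x_0}\Phi^\tau|_{E^s}$, and let $B\colon E^s\to\C^m$ be linear with $BL=XB$.
Assume that $\rho(X)<1$, that $(X,L)$ is $k$-nonresonant, and that $\nu(X,L)<k+\alpha$.

Then at most one $\psi\in\CLKA(Q,\C^m)$ solves
\begin{equation}\label{eq:problem-per}
\psi\circ\Phi^t=e^{tA}\psi\quad(t\in\R),\qquad\D_{x_0}\psi|_{E^s}=B.
\end{equation}
When $A$ and $B$ are real, a solution takes values in $\R^m$.
When $\Phi\in\CLKA$, there is a solution.
\end{Th}

\begin{Rem}
In \cite{KR}, uniqueness for limit cycles is proved assuming $\Phi\in\CLKA$, because the proof uses the smoothness of isochrons.
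Whether this assumption is needed is left open in \cite[Rem.~9]{KR}.
Theorem~\ref{th:cycle} shows that it is not.
\end{Rem}

\section{Applications}\label{sec:app}

\subsection{Sternberg linearizations}
Identify $\T_{x_0}Q$ with $\R^n$, let $B$ be the identity, and choose $A$ with $e^{tA}=\D_{x_0}\Phi^t$.
If $(L,L)$ satisfies the hypotheses of Theorem~\ref{th:point}, then $\psi$ is the global Sternberg linearization of \cite[Prop.~2]{KR}.
Formula \eqref{eq:formula} recovers it from forward orbits and the linear part alone, whether or not $L$ is diagonalizable.
For $n=k=1$ and $\alpha>0$ it reduces to Koenigs's limit.

\subsection{Principal Koopman eigenfunctions and isostable coordinates}
For $m=1$ and $B\ne0$, the map $\psi$ is a principal eigenfunction.
The limit \eqref{eq:limit} can diverge for the faster eigenvalues if $P$ is correct only to first order \cite[Ex.~3]{KR}, whereas \eqref{eq:formula} converges for every such observable.

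\begin{Ex}
Let $\Phi^1(x,y)=(\lambda x,\mu y+x^2)$ with $0<\lambda^3<\mu<\lambda^2$.
Take $k=2$, $\alpha=1$, $X=\mu$, and $g(x,y)=y$.
The eigenfunction is $\psi=y+x^2/(\mu-\lambda^2)$, and
\[
\mu^{-j}g\circ\Phi^j=\psi-\Bigl(\frac{\lambda^2}{\mu}\Bigr)^j\frac{x^2}{\mu-\lambda^2}
\]
diverges whenever $x\ne0$.
The factor $z-\lambda^2$ of $p$ removes the divergent term, since $g\circ\Phi^1-\lambda^2g=(\mu-\lambda^2)\psi$.
\end{Ex}

\section{Proofs of the main results}\label{sec:proofs}

It suffices to treat finite $k$.
Indeed, if $k=\infty$, the hypotheses also hold with $(k,\alpha)$ replaced by $(k',0)$ for every integer $k'>\nu(X,L)$.
Uniqueness for the smallest such $k'$ gives uniqueness in $C^\infty$.
It also shows that the solutions obtained for the various $k'$ are one and the same $C^\infty$ map.
An approximate factor for $k=\infty$ is one for every $k'$, which gives \eqref{eq:limit}.
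From now on $k<\infty$ and $r\coloneqq k+\alpha$.

\emph{The local setting.}
All four lemmas below concern a $C^1$ map $F$ defined near $0\in\R^n$ with $F(0)=0$ and $\D_0F=L$.
Here $X$, $L$, $B$ satisfy $BL=XB$ and the spectral hypotheses common to the two theorems.
Choose $\theta\in(\rho(L),1)$ with $\rho(X^{-1})\theta^r<1$.
By the spectral radius formula,
\begin{equation}\label{eq:sum}
\sum_{j\ge0}|X^{-j}|\,\theta^{rj}<\infty.
\end{equation}
Choose a Euclidean norm on $\R^n$ for which $|L|<\theta$, and a closed ball $N$ centered at $0$ on which $|\D F|\le\theta$.
Then $F(N)\subset N$, and $F^j$ is $\theta^j$-Lipschitz on $N$.
The operator $Uf\coloneqq f\circ F$ commutes with multiplication by constant matrices.

\subsection{Proof of Theorem \ref{th:point}}

We use the local setting with $F=\Phi^1$, in a chart centered at $x_0$.

\subsubsection{Proof of uniqueness}

\begin{Lem}[Removing a leading term]\label{lem:CH}
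If $f=H+o(|x|^d)$, where $H\colon\R^n\to\C^m$ is a homogeneous polynomial of degree $d\ge1$, then $\chi_d(U)f=o(|x|^d)$.
\end{Lem}

\begin{proof}
Put $SH\coloneqq H\circ L$.
Since $F(x)=Lx+o(|x|)$, we have $Uf=SH+o(|x|^d)$.
Iterating gives $\chi_d(U)f=\chi_d(S)H+o(|x|^d)$.
Choose a basis $\xi_1,\dots,\xi_n$ of the complex-valued linear forms with $\xi_i\circ L\in\lambda_i\xi_i+\operatorname{span}(\xi_1,\dots,\xi_{i-1})$.
In the basis of monomials $\xi^a$ with $|a|=d$, ordered by increasing $\sum_iia_i$, the map $S$ is triangular with diagonal entries $\lambda^a$.
So $\chi_d$ is the characteristic polynomial of $S$ on scalar homogeneous polynomials of degree $d$.
The Cayley--Hamilton theorem, applied to each component of $H$, gives $\chi_d(S)H=0$.
\end{proof}

The factor $M$ in the next lemma is there for Theorem~\ref{th:cycle}; for Theorem~\ref{th:point} it is the identity.

\begin{Lem}[Local uniqueness]\label{lem:unique}
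Let $f=Mu$, where $u\in\CKA(N,\C^m)$ has $\D_0u=0$ and $M\colon N\to\C^{m\times m}$ is continuous with $M(0)=I$.
If $Uf=Xf$, then $f=0$.
\end{Lem}

\begin{proof}
From $f(0)=Xf(0)$ and $\rho(X)<1$ we get $u(0)=f(0)=0$, so $u=o(|x|)$.
Suppose that $u=o(|x|^{d-1})$ with $2\le d\le k$.
By Taylor's theorem $u=H+o(|x|^d)$ with $H$ homogeneous of degree $d$, and then $f=H+o(|x|^d)$ as well.
Lemma~\ref{lem:CH} gives
\[
\chi_d(X)f=\chi_d(U)f=o(|x|^d).
\]
Since $\chi_d(X)$ is invertible, $H=0$.
By induction $u=o(|x|^k)$, so Taylor's theorem gives $|u(x)|\le C|x|^r$, and $f$ obeys a bound of the same form.
For $x\in N$, \eqref{eq:sum} now yields
\[
|f(x)|=|X^{-j}f(F^j(x))|\le C|X^{-j}|\,\theta^{rj}|x|^r\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{th:point}]
The difference $f$ of two solutions of \eqref{eq:problem} vanishes on $N$ by Lemma~\ref{lem:unique}.
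Every orbit enters $N$ and $f=X^{-j}f\circ\Phi^j$, so $f$ vanishes on $Q$.
If $X$ and $B$ are real and $\psi$ is a solution, then so is $\bar\psi$, whence $\psi=\bar\psi$.
\end{proof}

\subsubsection{Proof of existence}

For $0<\epsilon\le1$ write $f_\epsilon(x)\coloneqq f(\epsilon x)$.
Unwinding \eqref{eq:norm} gives
\[
\norm{f_\epsilon}_\ell=\sum_{i=0}^{\ell}\epsilon^i|\D_0^if|+\epsilon^\ell\,[(\D^\ell f)_\epsilon]_\alpha .
\]
The last bracket is at most $\epsilon^\alpha[\D^\ell f]_\alpha$, and for $\alpha=0$ it still tends to $0$ with $\epsilon$, by continuity of $\D^\ell f$.
Hence, as $\epsilon\to0$:
\begin{enumerate}
\item[(D1)] if $f\in C^{\ell,\alpha}(N)$ and $f(0)=0$, then $\norm{f_\epsilon}_\ell\to0$, and $\norm{f_\epsilon}_\ell=O(\epsilon)$ when $\ell\ge1$;
\item[(D2)] if $f\in\CKA(N)$ is flat at $0$, then $\norm{f_\epsilon}_k=O(\epsilon^r)$.
\end{enumerate}

\begin{Lem}[Comparison with a dilation]\label{lem:dilation}
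Let $F\in\CKA(N)$ and $0\le\ell\le k$.
For each finite-dimensional normed space $V$ there is a constant $C$ such that
\[
\norm{f\circ F^j}_\ell\le C\norm{f_{\theta^j}}_\ell\qquad\text{for all }f\in C^{\ell,\alpha}(N,V)\text{ and }j\ge0.
\]
\end{Lem}

\begin{proof}
We use induction on $\ell$, letting $C$ denote various constants independent of $f$ and $j$.
The case $\ell=0$ holds because $f\circ F^j=f_{\theta^j}\circ(\theta^{-j}F^j)$, and $\theta^{-j}F^j$ is a $1$-Lipschitz self-map of $N$ fixing $0$.

Assume the lemma for some $\ell<k$.
The function $\Delta\coloneqq\D F-L$ belongs to $C^{\ell,\alpha}(N)$ and vanishes at $0$, so $\norm{\Delta\circ F^j}_\ell\to0$ by the inductive hypothesis and (D1).
The chain rule gives $\D(F^{j+1})=(L+\Delta\circ F^j)\,\D(F^j)$, so by (H1)
\[
\norm{\D(F^{j+1})}_\ell\le\bigl(|L|+C\norm{\Delta\circ F^j}_\ell\bigr)\norm{\D(F^j)}_\ell .
\]
The factor in parentheses is less than $\theta$ for all large $j$, and therefore $\norm{\D(F^j)}_\ell\le C\theta^j$.
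Now let $f\in C^{\ell+1,\alpha}(N,V)$.
The chain rule, (H1), and the inductive hypothesis applied to $\D f$ give
\[
\norm{\D(f\circ F^j)}_\ell\le C\norm{(\D f)\circ F^j}_\ell\,\norm{\D(F^j)}_\ell
\le C\theta^j\norm{(\D f)_{\theta^j}}_\ell=C\norm{\D(f_{\theta^j})}_\ell .
\]
Adding $|f(0)|$ to both sides proves the lemma for $\ell+1$.
\end{proof}

As in Theorem~\ref{th:point}, we call $P\in\CKA(N,\C^m)$ an approximate factor if $\D_0P=B$ and $(U-X)P$ is flat at $0$.
Recall that $p=\chi_2\cdots\chi_k$, so that $p(X)$ is invertible.

\begin{Lem}[Local existence]\label{lem:exist}
Let $F\in\CKA(N)$.
\begin{enumerate}
\item[(a)] If $g\in\CKA(N,\C^m)$ has $g(0)=0$ and $\D_0g=B$, then $P\coloneqq p(X)^{-1}p(U)g$ is an approximate factor.
\item[(b)] For every approximate factor $P$, the sequence $P_j\coloneqq X^{-j}U^jP$ converges in $\CKA(N,\C^m)$. Its limit $f$ satisfies $Uf=Xf$ and $\D_0f=B$.
\end{enumerate}
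\end{Lem}

\begin{proof}
(a) Since $\D_0(U^ig)=BL^i=X^iB$, we have $\D_0P=B$.
Likewise $(U-X)g$ and its derivative vanish at $0$, so $(U-X)g=o(|x|)$.
By Taylor's theorem and Lemma~\ref{lem:CH}, for $2\le d\le k$ the operator $\chi_d(U)$ takes $C^k$ functions which are $o(|x|^{d-1})$ to $C^k$ functions which are $o(|x|^d)$.
Hence
\[
(U-X)P=p(X)^{-1}\chi_k(U)\cdots\chi_2(U)\,(U-X)g=o(|x|^k),
\]
so $(U-X)P$ is flat.

(b) Put $R\coloneqq(U-X)P$.
By Lemma~\ref{lem:dilation} and (D2),
\[
\norm{P_{j+1}-P_j}_k=\norm{X^{-j-1}R\circ F^j}_k\le C|X^{-j}|\,\theta^{rj},
\]
which is summable by \eqref{eq:sum}.
Now let $j\to\infty$ in the identities $UP_j=XP_{j+1}$ and $\D_0P_j=X^{-j}BL^j=B$.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{th:point}, and of Proposition~\ref{prop:formula}]
Let $g$ be as in Proposition~\ref{prop:formula}; for example, multiply $x\mapsto Bx$ by a cutoff function in the chart.
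By Lemma~\ref{lem:exist}(a), the function $p(X)^{-1}\sum_ic_i\,g\circ\Phi^i$ is an approximate factor on $Q$.
So approximate factors exist, and \eqref{eq:formula} will follow from \eqref{eq:limit}.

Let $P$ be any approximate factor on $Q$, and put $P_t\coloneqq e^{-tA}P\circ\Phi^t$.
Every point of $Q$ is the center of a closed coordinate ball $K$ for which there is $i\in\N$ with $\Phi^s(K)\subset N$ for all $s\in[i,i+1]\cap\Grp$.
On $K$ we have $P_{j+i}=X^{-i}P_j\circ\Phi^i$, which converges in $\CKA(K)$ as $j\to\infty$ by Lemma~\ref{lem:exist}(b) and (H2).
Thus $\psi\coloneqq\lim_{j\in\N}P_j$ exists in $\CLKA(Q,\C^m)$, and it solves \eqref{eq:problem}.

For each $t\in\Grp$, the map $e^{-tA}\psi\circ\Phi^t$ also solves \eqref{eq:problem}, by \eqref{eq:linear}.
By uniqueness it equals $\psi$, so $\psi\circ\Phi^t=e^{tA}\psi$.
Finally, write a large $t\in\Grp$ as $j+s$ with $j\in\N$ and $s\in[i,i+1]\cap\Grp$.
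Then
\[
P_t-\psi=e^{-sA}(P_j-\psi)\circ\Phi^s\qquad\text{on }K.
\]
The maps $\Phi^s\colon K\to N$ are bounded in $\CKA$ uniformly in these $s$, because $\Phi\in\CLKA$.
Since $P_j\to\psi$ in $\CKA(N)$, (H2) gives \eqref{eq:limit}.
\end{proof}

\subsection{Proof of Theorem \ref{th:cycle}}

We pass to a Poincar\'e section and make the return time constant by a change of unknown.
The function $h$ below is the classical asymptotic phase, whose level sets are isochrons \cite{Gu}, but we need only the series which defines it.

\begin{proof}
\emph{Reduction to a section.}
Let $\Sigma$ be a small smooth disk through $x_0$, tangent there to $E^s$ and everywhere transverse to the flow.
Identify it with a neighborhood of $0$ in $E^s\cong\R^n$ by a chart whose derivative at $x_0$ is the identity.
By (H3), the first return time $\sigma$ and the first return map $F(x)=\Phi^{\sigma(x)}(x)$ are defined near $0$ and are as smooth as $\Phi$.
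We have $\sigma(0)=\tau$ and $F(0)=0$.
Also $\D_0F=L$, since these two maps take values in $E^s$ and their difference takes values in $\T_{x_0}\Gamma$.
Take $N\subset\Sigma$ as in the local setting.

By (H3) again, the orbit of every point near $\Gamma$ meets the interior of $N$, and hence so does every orbit in $Q$.
Moreover, near any point of $Q$ one can choose a time $t(x)$, as smooth as $\Phi$, with $\Phi^{t(x)}(x)\in N$.
A solution $\psi$ of \eqref{eq:problem-per} is therefore determined by $u\coloneqq\psi|_N$, which satisfies
\begin{equation}\label{eq:section}
u\circ F=e^{\sigma A}u
\end{equation}
and $\D_0u=B$.
Conversely, given such a $u$, define $\psi(x)\coloneqq e^{-tA}u(\Phi^t(x))$ for any $t$ with $\Phi^t(x)\in N$.
Successive visits of an orbit to $N$ are related by $F$, so by \eqref{eq:section} the choice of $t$ does not matter.
This $\psi$ satisfies \eqref{eq:problem-per}, and taking $t=t(x)$ shows that it is $\CLKA$ if $u$ and $\Phi$ are.

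\emph{Making the return time constant.}
Since $|\sigma\circ F^j-\tau|\le C\theta^j$ on $N$, the series
\[
h\coloneqq\sum_{j\ge0}(\sigma-\tau)\circ F^j
\]
defines a continuous function with $h(0)=0$ and $h\circ F+\sigma=h+\tau$.
The last identity shows that $u$ satisfies \eqref{eq:section} if and only if $f\coloneqq e^{hA}u$ satisfies $Uf=Xf$.

\emph{Uniqueness.}
Let $u$ be the restriction to $N$ of the difference of two solutions.
Then $u\in\CKA(N,\C^m)$ satisfies \eqref{eq:section} and $\D_0u=0$.
Lemma~\ref{lem:unique} with $M=e^{hA}$ gives $u=0$, so the two solutions agree.
If $A$ and $B$ are real, it follows that every solution equals its complex conjugate.

\emph{Existence.}
Let $\Phi\in\CLKA$.
Lemma~\ref{lem:dilation} and (D1) give $\norm{(\sigma-\tau)\circ F^j}_k\le C\theta^j$, so $h\in\CKA(N)$.
Lemma~\ref{lem:exist}, applied with $g(x)=Bx$, gives $f\in\CKA(N,\C^m)$ with $Uf=Xf$ and $\D_0f=B$.
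Then $u\coloneqq e^{-hA}f$ is $\CKA$ and satisfies \eqref{eq:section}.
Finally $\D_0u=B$, because $h(0)=0$ and $f(0)=Xf(0)$ forces $f(0)=0$.
\end{proof}

\end{document}
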